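\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{center}
\textbf{\Large Stochastic order and attractiveness\\[2pt]
for particle systems with arbitrary transitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Criteria for one particle system to stay above another are known when a transition raises at most one site and lowers at most one. We remove this restriction: a transition may change any finite set of sites, at a rate depending on the whole configuration. We show that stochastic order is equivalent to a family of inequalities on the rates, and to the existence of an increasing Markovian coupling. For attractiveness of a finite range system, local inequalities suffice and the coupling can be taken of finite range. Neither restriction can be dropped: an increasing Feller coupling may fail to exist for an attractive system of infinite range, and also for two ordered, translation invariant, finite range systems on $\{0,1\}^{\Z}$. For translation invariant finite range systems, attractiveness is decidable in every dimension, whereas stochastic order is decidable only in dimension one.
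\end{abstract}

\section{Introduction}

Much of what is known about interacting particle systems comes from comparison. If there is a \emph{stochastic order} between two population models, survival passes from the smaller to the larger one. If a system is ordered with itself, that is \emph{attractive}, its ergodicity can be tested on the extreme initial configurations. Since a model is given by its rates, one wants to read these properties on the rates and to realize them by a Markovian coupling.

For chains on a countable space, the criterion is due to Massey \cite{Ma} and the coupling to L\'opez, Mart\'{\i}nez and Sanz \cite{LMS}. For infinite systems, Kamae, Krengel and O'Brien \cite{KKO} provide an ordered coupling, which need not be Markovian. Criteria and Markovian couplings have been obtained class by class: for spin systems \cite[Chapter III]{Li}, single site changes \cite{LS}, certain two site changes \cite{DLS}, conservative multiple jumps \cite{GS} and general exclusion processes \cite{GS2}. Borrello \cite[Theorem 2.4]{Bo} treats multiple births, deaths and jumps, with rates $b(k,\eta(x),\eta(y))p(x,y)$ and a bistochastic kernel $p$ common to the two systems.

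The strongest result we know is that of Gouet, L\'opez and Sanz \cite[Theorem 2.1]{GLS}. It requires no special form of the rates, and a batch of particles may change size during a jump. Still, as in \cite{Bo}, a transition raises at most one site and lowers at most one, so the conditions can be checked site by site. This excludes pair creation and annihilation, offspring scattered over several sites, and catastrophes which hit a whole region.

Here the transitions are arbitrary. Theorem \ref{main} characterizes stochastic order by inequalities on the rates and shows that an increasing Markovian coupling always exists. It is then natural to ask whether the inequalities can be made local, and whether the coupling is as regular as its components, as happens for spin systems. The answer is positive for attractive systems of finite range (Theorem \ref{local}). It is negative if the range is infinite or if the two systems are different (Theorems \ref{nofeller} and \ref{decide}).

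Our inequalities are those of \cite{GLS} with the restriction to one site lifted, and their necessity is Massey's argument. Strassen's theorem \cite{St} replaces the recursion of \cite{Bo} and the network flows of \cite{GLS}. The coupled rates may be discontinuous, so the usual existence theorems do not apply; we obtain the coupled process by Krylov's selection method \cite{Kr}, \cite[Chapter 12]{SV}. The proof of Theorem \ref{local} borrows from path coupling \cite{BD} the idea of composing couplings of configurations which differ at one site.

Section \ref{results} contains the definitions, the statements and two applications. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{local} in Section \ref{prooflocal}. The counterexamples and the decision problems are in Section \ref{proofneg}.

\section{Main results and applications}\label{results}

\subsection{Stochastic order and attractiveness}

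Let $S$ be a countable set of sites and $X$ a countable partially ordered set, for instance a subset of $\mathbb N$. The space $\Omega=X^S$ has the product order and the product of the discrete topologies. A \emph{transition} from $\eta$ is a configuration $\eta'\ne\eta$ which differs from $\eta$ on a finite set, its \emph{support}. A particle system is given by rates $c(\eta,\eta')\ge0$, and its generator acts on bounded local functions by
\[
\cL f(\eta)=\sum_{\eta'}c(\eta,\eta')\big(f(\eta')-f(\eta)\big).
\]
We write $c(\eta,A)$ for the total rate of the transitions from $\eta$ which belong to $A$.

\begin{hyp}\label{hyp}
There is a nonempty Borel set $\Omega_0\subseteq\Omega$, stable under changes at finitely many sites, with the following properties.
\begin{itemize}
\item[(H1)] For $\eta\in\Omega_0$ and $x\in S$, the transitions from $\eta$ which change $x$ have finite total rate.
\item[(H2)] The rates define a process on $\Omega_0$ with semigroup $T(t)$. Its laws $P_\eta$ on c\`adl\`ag paths are Borel in $\eta$ and Markov for the right continuous filtration. For bounded local $f$, $t^{-1}(T(t)f-f)\to\cL f$ pointwise as $t\to0$.
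\item[(H3)] Given $\eta\in\Omega_0$ and a finite $\Lambda\subseteq S$, start from $\eta$ and use the rates $c$, but discard the effect outside $\Lambda$ of every transition. This chain does not explode, and its law at each time $t$ converges weakly to the law of $\eta_t$ as $\Lambda\uparrow S$.
\end{itemize}
\end{hyp}

We say that a system is in \emph{Liggett's class} if $X$ is finite and the rates are continuous and satisfy the summability conditions (3.3) and (3.8) of \cite[Chapter I]{Li}. Hypothesis \ref{hyp} then holds with $\Omega_0=\Omega$. Indeed local functions form a core, and the generator in (H3) agrees with $\cL$ on functions of the sites in $\Lambda$, so the Trotter--Kurtz theorem \cite[Theorem I.2.12]{Li} applies. The hypothesis also holds for the systems with bounded rates and bounded neighbourhoods constructed in \cite{Pe} and used in \cite{GLS}. There, $\eta_t(x)$ is determined by finitely many initial values and Poisson marks, so it equals its finite volume version for large $\Lambda$. For unbounded rates, Hypothesis \ref{hyp} is an assumption on the model.

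We compare a \emph{lower} system $(\xi_t)$, whose objects carry a tilde, with an \emph{upper} system $(\eta_t)$. Both satisfy Hypothesis \ref{hyp} with the same $\Omega_0$.

\begin{definition}
The process $(\eta_t)$ is \emph{stochastically larger} than $(\xi_t)$ if $\wt T(t)f(\xi)\le T(t)f(\eta)$ for all $t\ge0$, all $\xi\le\eta$ in $\Omega_0$ and all bounded continuous increasing $f$. A system is \emph{attractive} if it is stochastically larger than itself. A \emph{Markovian coupling} is a time homogeneous Markov process on $\Omega_0^2$ whose components, from any initial pair $(\xi,\eta)$, have laws $\wt P_\xi$ and $P_\eta$. It is \emph{increasing} if ordered pairs almost surely remain ordered at all times.
\end{definition}

Fix $\xi\le\eta$. As in \cite{Bo}, we single out the transitions which would break the order. A transition $\xi'$ from $\xi$ is \emph{bad} if $\xi'\not\le\eta$, and a transition $\eta'$ from $\eta$ is \emph{bad} if $\xi\not\le\eta'$.

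\begin{definition}\label{matching}
A \emph{matching} at $(\xi,\eta)$ is a family of numbers $H(\xi',\eta')\ge0$, indexed by the transitions $\xi'$ from $\xi$ and $\eta'$ from $\eta$, which vanishes unless $\xi'\le\eta'$ and satisfies
\begin{equation}\label{marg}
\sum_{\eta'}H(\xi',\eta')\le\wt c(\xi,\xi'),\qquad
\sum_{\xi'}H(\xi',\eta')\le c(\eta,\eta'),
\end{equation}
with equality when $\xi'$, respectively $\eta'$, is bad.
\end{definition}

A matching defines \emph{coupled rates}: the two transitions occur together at rate $H(\xi',\eta')$, and each transition occurs alone at the rate left over in \eqref{marg}. None of these moves breaks the order.

Let $A^\uparrow$ be the set of configurations lying above some element of $A$, and $A^\downarrow$ the set of those lying below some element of $A$.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The process $(\eta_t)$ is stochastically larger than $(\xi_t)$.
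\item[(b)] For all $\xi\le\eta$ in $\Omega_0$,
\begin{align}
\wt c(\xi,A)&\le c(\eta,A^\uparrow)&&\text{for every set $A$ of bad transitions from $\xi$,}\label{C+}\\
c(\eta,A)&\le\wt c(\xi,A^\downarrow)&&\text{for every set $A$ of bad transitions from $\eta$.}\label{C-}
\end{align}
\item[(c)] There is a matching at every pair $\xi\le\eta$ in $\Omega_0$.
\item[(d)] There is an increasing Markovian coupling.
\end{itemize}
\end{theorem}

\begin{remark}
By monotone convergence, finite sets $A$ suffice. The equivalence of (b) and (c) uses only (H1), and (a) implies both under (H1) and (H2). Condition (H3) serves only to pass from coupled rates back to processes, a step which is implicit in \cite{Bo}.
\end{remark}

Now let $S=\Z^d$, with the supremum norm and balls $B(x,r)$. A system has \emph{range} $r\ge1$ if its transitions of positive rate have supports of diameter at most $r$, and the rate of writing given values on a given support depends only on the sites within distance $r$ of that support. Let $c^x$ be the rates obtained by deleting all transitions not supported in $B(x,2r)$.

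\begin{theorem}\label{local}
For a system of range $r$ on $\Z^d$, the following statements are equivalent.
\begin{itemize}
\item[(a)] The system is attractive.
\item[(b)] For every $x$ and all $\xi\le\eta$ which differ only at $x$, Conditions \eqref{C+}--\eqref{C-} hold with both $\wt c$ and $c$ replaced by $c^x$.
\item[(c)] There are coupled rates on $\Omega^2$ which preserve the order and have finite range.
\end{itemize}
The range in (c) can be bounded in terms of $r$ and $d$, and the coupled rates can be taken translation invariant if the system is. In particular, an attractive finite range system with finite $X$ and bounded rates has an increasing Feller coupling.
\end{theorem}

Condition (b) involves only the values in $B(x,3r)$. For a translation invariant system with finite $X$, it is a finite list of linear inequalities on the rates. The next two results show the limits of Theorem \ref{local}.

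\begin{theorem}\label{nofeller}
Let $X=\{0,1\}$.
\begin{itemize}
\item[(i)] There is an attractive system in Liggett's class, whose transitions change at most two sites, which has no increasing Feller coupling.
\item[(ii)] There are two translation invariant finite range systems on $\Z$ which are stochastically ordered but have no increasing Feller coupling.
\end{itemize}
\end{theorem}

The system in (i) is not translation invariant, and we do not know whether it can be made so.

\begin{theorem}\label{decide}
Consider translation invariant finite range systems on $\Z^d$ with finite $X$ and rational rates. Attractiveness is decidable for every $d$. Stochastic order between two such systems is decidable if $d=1$. It is undecidable for each $d\ge2$, even with $X=\{0,1\}$.
\end{theorem}

\subsection{Applications}

\subsubsection{Births, deaths and jumps}
Let $X\subseteq\mathbb N$, and suppose that every transition raises at most one site and lowers at most one. A bad transition from $\xi$ exceeds $\eta$ at exactly one site $y$, and any transition from $\eta$ lying above it must raise $y$. Both sides of \eqref{C+} are therefore sums over $y$, and it is enough to take sets $A$ attached to one site. The same holds for \eqref{C-}. These are the conditions of \cite[Theorem 2.1]{GLS}, whose class of transitions contains that of \cite[Theorem 2.4]{Bo}.

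\subsubsection{Single births against pair births}
Let $X=\{0,1\}$. In the lower system each site of $\Z^d$ is filled at rate $\alpha$. In the upper system the two ends of each nearest neighbour edge are filled together at rate $\beta>0$. Condition \eqref{C-} is void. Condition \eqref{C+} says that for every finite set $J$ of sites empty in $\eta$,
\[
\alpha|J|\le\beta\,\#\{\text{edges meeting }J\}=\beta\big(d|J|+\tfrac12|\partial J|\big),
\]
where $\partial J$ is the edge boundary. Hence the systems are ordered if and only if $\alpha\le d\beta$. Single sites would only give $\alpha\le2d\beta$, and no bound on $|J|$ yields the correct threshold.

\section{Coupling construction and proof of Theorem \ref{main}}\label{proofmain}

We use Strassen's theorem \cite{St,KKO} in the following form. Let $\Lambda\subseteq S$, and let $\mu,\nu$ be measures on $X^\Lambda$ with the same finite mass. If $\mu(V)\le\nu(V)$ for all increasing cylinder sets $V$, then $\mu$ and $\nu$ have a coupling carried by the ordered pairs.

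\subsection{Necessary condition}
Assume (a), and let $\xi\le\eta$. If $V$ is an increasing cylinder set containing both or neither of $\xi,\eta$, then $\wt T(t)\I_V(\xi)\le T(t)\I_V(\eta)$, with equality at $t=0$. Differentiating gives Massey's condition: for every increasing cylinder set $V$,
\begin{equation}\label{M}
\wt c(\xi,V)\le c(\eta,V)\ \text{ if }\eta\notin V,\qquad
c(\eta,V^c)\le\wt c(\xi,V^c)\ \text{ if }\xi\in V.
\end{equation}

\subsection{Coupling construction}

\begin{proposition}\label{hall}
For a fixed pair $\xi\le\eta$ at which (H1) holds, the following are equivalent: Conditions \eqref{C+}--\eqref{C-}, Condition \eqref{M}, and the existence of a matching.
\end{proposition}

\begin{proof}
If $H$ is a matching and $A$ is a set of bad transitions from $\xi$, then
\[
\wt c(\xi,A)=\sum_{\xi'\in A}\sum_{\eta'\in A^\uparrow}H(\xi',\eta')\le c(\eta,A^\uparrow).
\]
This is \eqref{C+}. Next assume \eqref{C+}, and let $V$ be increasing with $\eta\notin V$. The transitions from $\xi$ which belong to $V$ are bad and form a set $A$ with $A^\uparrow\subseteq V$. This gives the first half of \eqref{M}. The statements involving \eqref{C-} are symmetric.

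Finally assume \eqref{M}, and fix a finite $\Lambda$. Restrict $\wt c(\xi,\cdot)$ and $c(\eta,\cdot)$ to the transitions whose support meets $\Lambda$. This gives measures $\mu_0,\nu_0$ with finite masses $a,b$. Put
\[
\mu=\mu_0+b\,\delta_\xi,\qquad\nu=\nu_0+a\,\delta_\eta .
\]
Let $V$ be an increasing set which depends only on $\Lambda$. If $\eta\notin V$, then $\mu(V)\le\nu(V)$ by \eqref{M}. If $\xi\in V$, then $\mu(V^c)\ge\nu(V^c)$ by \eqref{M}. In the remaining case $\mu(V)\le a\le\nu(V)$. So the projections of $\mu$ and $\nu$ on $X^\Lambda$ have an ordered coupling. Drawing the two configurations independently given their projections, we get a coupling $\pi_\Lambda$ of $\mu$ and $\nu$ carried by pairs which are ordered on $\Lambda$.

For transitions $\xi',\eta'$ we have $\pi_\Lambda(\xi',\eta')\le\wt c(\xi,\xi')\wedge c(\eta,\eta')$. Along some sequence $\Lambda\uparrow S$, these countably many numbers have limits $H(\xi',\eta')$. The limit vanishes unless $\xi'\le\eta'$, and Fatou's lemma gives \eqref{marg}.

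Let $\xi'$ be bad, say $\xi'(y)\not\le\eta(y)$. As soon as $y\in\Lambda$,
\[
\wt c(\xi,\xi')=\sum_{\eta':\,\eta'(y)\ne\eta(y)}\pi_\Lambda(\xi',\eta').
\]
The terms are bounded by $c(\eta,\eta')$, which is summable over this range by (H1). Dominated convergence gives equality in \eqref{marg}. Bad transitions from $\eta$ are treated in the same way.
\end{proof}

Thus (b) and (c) are equivalent, and both follow from (a).

\subsection{Sufficient condition}
Assume (b), so that \eqref{M} holds at all ordered pairs of $\Omega_0$. Fix $\xi\le\eta$ and a finite $\Lambda$, and view the two chains of (H3) as systems on $X^\Lambda$. They satisfy \eqref{M} at any ordered pair of $X^\Lambda$, since this is \eqref{M} for the original systems at that pair completed by $\xi$ and $\eta$ outside $\Lambda$.

Proposition \ref{hall} gives coupled rates on the countable set of ordered pairs of $X^\Lambda$. Up to its explosion time, the components of the resulting chain evolve as the chains of (H3). These make finitely many jumps in bounded time, so there is no explosion (see also \cite[Chapter 5]{Ch}). The laws of the two chains at time $t$ are therefore ordered. Letting $\Lambda\uparrow S$ gives (a).

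\subsection{The coupled process}
Clearly (d) implies (a). We assume (a) and prove (d).

Let $Z_t=(\xi_t,\eta_t)$ be the coordinate process on pairs of c\`adl\`ag paths, with natural filtration $(\cF_t)$. For $z=(\xi,\eta)\in\Omega_0^2$, the set $\Pi(z)$ of couplings of $\wt P_\xi$ and $P_\eta$ is weakly compact. We use two facts.
\begin{itemize}
\item[(F1)] For bounded Borel $F,G$, the map $Q\mapsto E_Q[F(\xi_\cdot)G(\eta_\cdot)]$ is continuous on $\Pi(z)$. Indeed, approximating $F,G$ in $L^1$ of the fixed marginals by bounded continuous functions approximates this map uniformly.
\item[(F2)] If a Borel subset of a product of two Polish spaces has compact sections over the first factor, then its projection on that factor is Borel and it admits a Borel selection \cite[Theorem 18.18]{Ke}.
\end{itemize}
Call $Q\in\Pi(z)$ \emph{faithful at $t$} if, given $\cF_t$, the paths $\xi_{t+\cdot}$ and $\eta_{t+\cdot}$ have laws $\wt P_{\xi_t}$ and $P_{\eta_t}$. Let $\cC_0(z)$ be the set of couplings which are faithful at all times. It contains the independent coupling.

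\medskip\noindent\textbf{Step 1)} \emph{The sets $\cC_0(z)$ are compact, and $\{(z,Q):Q\in\cC_0(z)\}$ is Borel.}

Faithfulness at $t$ amounts to the identities
\begin{equation}\label{faith}
E_Q\Big[F(\xi_\cdot)G(\eta_\cdot)\big(K(\xi_{t+\cdot})-\wt E_{\xi_t}K\big)\Big]=0
\end{equation}
and their analogues for $\eta$. Here $F,G$ depend on the paths up to time $t$, and $F,G,K$ run through countable determining classes. By (F1) these conditions are closed in $\Pi(z)$, and they are Borel in $Q$.

It remains to see that rational times suffice. For the first component, faithfulness at $s$ means that $E_Q[K(\xi_\cdot)\mid\cF_s]=E_Q[K(\xi_\cdot)\mid\cF^\xi_s]$ for all bounded $K$, where $(\cF^\xi_s)$ is the filtration of $\xi_\cdot$ alone. Let $s\downarrow t$ along the rationals. Reverse martingale convergence and (H2) give
\[
E_Q[K(\xi_\cdot)\mid\cF_{t+}]=E_Q[K(\xi_\cdot)\mid\cF^\xi_{t+}]=E_Q[K(\xi_\cdot)\mid\cF^\xi_t].
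\]
The same holds for $\eta$, so $Q$ is faithful at $t$.

\medskip\noindent\textbf{Step 2)} \emph{If $z$ is ordered, some $Q\in\cC_0(z)$ preserves the order.}

For an ordered pair $y$ and $s>0$, consider the elements of $\Pi(y)$ under which $\xi_s\le\eta_s$ almost surely. They form a compact set by (F1). It is nonempty: by (a) and Strassen's theorem we can couple the values at time $s$, and then draw the paths independently given these values. By (F2) we may choose such an element $Q^s_y$, Borel in $y$.

Given rational times $0=t_0<\dots<t_n$, use $Q^{t_{i+1}-t_i}_{Z_{t_i}}$ on $[t_i,t_{i+1}]$ and the independent coupling after $t_n$. By the Markov property of the two systems, this gives an element of $\Pi(z)$ which is faithful and ordered at each $t_i$. These conditions are closed, so by compactness some $Q$ satisfies them at all rational times. Step 1 and right continuity extend them to all times.

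\medskip\noindent\textbf{Step 3)} \emph{Selection.}

Call a family of nonempty compact sets $\cC(z)\subseteq\Pi(z)$ with Borel graph \emph{stable} if, for all $Q\in\cC(z)$ and $t\ge0$:
\begin{itemize}
\item[(S1)] the conditional law $Q^\omega$ of $Z_{t+\cdot}$ given $\cF_t$ belongs almost surely to $\cC(Z_t)$;
\item[(S2)] for any Borel selection $Q_y\in\cC(y)$, the law obtained by following $Q$ up to time $t$ and $Q_{Z_t}$ afterwards belongs to $\cC(z)$.
\end{itemize}
The family $\cC_0$ is stable. For (S1), faithfulness at $t$ gives the marginals of $Q^\omega$, and faithfulness at $t+s$ gives the countably many identities \eqref{faith} for $Q^\omega$ at rational times $s$. For (S2), the joint law of $(Z_s)_{s\le t}$ and either one of the two full paths is unchanged. This preserves the marginals and faithfulness up to time $t$. Faithfulness at later times comes from that of $Q_y$.

Choose summable weights $w_x>0$, and put $\lambda_1=1$ and
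\[
f_1(\xi,\eta)=-\sum_xw_x\I_{\{\xi(x)\not\le\eta(x)\}}.
\]
Let $(\lambda_k,f_k)_{k\ge2}$ list all pairs formed by a positive rational and the indicator that finitely many coordinates of $(\xi,\eta)$ take prescribed values. The functionals
\[
J_k(Q)=E_Q\int_0^\infty e^{-\lambda_ks}f_k(Z_s)\,ds
\]
are continuous. Let $v_k(z)$ be the maximum of $J_k$ on $\cC_{k-1}(z)$, and $\cC_k(z)$ the set of maximizers.

Suppose that $\cC_{k-1}$ is stable. By (F2) the sets $\{v_k\ge a\}$ are Borel, so $\cC_k$ has a Borel graph. For $Q\in\cC_k(z)$,
\[
J_k(Q)=E_Q\int_0^te^{-\lambda_ks}f_k(Z_s)\,ds+e^{-\lambda_kt}E_Q\big[J_k(Q^\omega)\big],
\]
and $J_k(Q^\omega)\le v_k(Z_t)$ by (S1). Continuing after time $t$ with a Borel selection of $\cC_k$ gives an element of $\cC_{k-1}(z)$, and replaces $J_k(Q^\omega)$ by $v_k(Z_t)$ in this formula. Since $Q$ is a maximizer, $J_k(Q^\omega)=v_k(Z_t)$ almost surely, and the new law is a maximizer too. Hence $\cC_k$ is stable.

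The sets $\cC_\infty(z)=\bigcap_k\cC_k(z)$ are nonempty and compact, have a Borel graph, and satisfy (S1). Each $J_k$ is constant on $\cC_\infty(z)$. By uniqueness of Laplace transforms and right continuity, all elements of $\cC_\infty(z)$ give the same law to each $Z_s$. For a Borel selection $Q_z\in\cC_\infty(z)$, property (S1) therefore yields
\[
Q_z(Z_{t+s}\in\cdot\mid\cF_t)=Q_{Z_t}(Z_s\in\cdot).
\]
So $(Q_z)$ is a Markovian coupling. If $z$ is ordered, $J_1(Q_z)=v_1(z)=0$ by Step 2, and by right continuity the order holds at all times. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{local}}\label{prooflocal}

Every finite pattern occurs in $\Omega_0$, so finite range rates make sense on all of $\Omega$. By Theorem \ref{main}, (c) implies (a).

\subsection{Necessary condition}
Assume (a), and let $\xi\le\eta$ differ only at $x$. We may take both in $\Omega_0$. Let $A$ be a set of bad transitions from $\xi$, of positive rate and supported in $B(x,2r)$. Let $F$ be the set of transitions from $\eta$ of positive rate which belong to $A^\uparrow$ and are not supported in $B(x,2r)$.

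Take $\eta'\in F$. Its support is at distance more than $r$ from $x$. The same modification applied to $\xi$ is thus a transition $\xi'$ with $c(\xi,\xi')=c(\eta,\eta')$, and $\xi'=\eta'$ off $x$. Choose $\zeta\in A$ with $\zeta\le\eta'$, and a site $y$ with $\zeta(y)\not\le\eta(y)$. Then $y$ lies in the supports of both $\zeta$ and $\eta'$. In particular $|y-x|>r$, so $x$ is not in the support of $\zeta$. Hence $\zeta(x)=\xi(x)=\xi'(x)$ and $\zeta\le\xi'$.

It follows that $\xi'$ is bad, and that adding all these $\xi'$ to $A$ does not change $A^\uparrow$. Condition \eqref{C+} for the enlarged set reads
\[
c^x(\xi,A)+c(\eta,F)\le c^x(\eta,A^\uparrow)+c(\eta,F).
\]
Every element of $F$ changes a site $y\in B(x,2r)$, so $c(\eta,F)$ is finite and cancels. The argument for \eqref{C-} is symmetric. This proves (b).

\subsection{Coupling construction}
Assume (b). For each ordered pair differing only at $x$, Proposition \ref{hall} gives a matching for the rates $c^x$. We choose it as a function of the values in $B(x,3r)$. If the system is translation invariant, we choose it at $x=0$ and translate.

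\medskip\noindent\textbf{Step 1)} Suppose that the set $\Delta$ where $\xi\le\eta$ differ lies in one coset of $(4r+1)\Z^d$. The balls $B(x,2r)$, $x\in\Delta$, are disjoint, and $B(x,3r)$ contains no other point of $\Delta$. On the transitions supported in one of these balls, use the chosen matching. Any other modification has its support at distance more than $r$ from $\Delta$, so it has the same rate in $\xi$ and $\eta$. Pair it with itself at that rate. This gives a matching at $(\xi,\eta)$. The supports of two paired transitions have a union of diameter at most $4r$, and their joint rate depends only on the sites within distance $5r$ of them.

\medskip\noindent\textbf{Step 2)} Let $\xi\le\zeta\le\eta$, and let $H,H'$ be matchings at $(\xi,\zeta)$ and $(\zeta,\eta)$. Define
\[
H''(\xi',\eta')=\sum_{\zeta':\,c(\zeta,\zeta')>0}\frac{H(\xi',\zeta')H'(\zeta',\eta')}{c(\zeta,\zeta')}.
\]
This vanishes unless $\xi'\le\eta'$, and
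\[
\sum_{\eta'}H''(\xi',\eta')\le\sum_{\zeta'}H(\xi',\zeta')\le c(\xi,\xi').
\]
If $\xi'\not\le\eta$, then $\xi'\not\le\zeta$, and $\zeta'\not\le\eta$ for every $\zeta'\ge\xi'$. Both inequalities are then equalities. The other marginal is symmetric, so $H''$ is a matching at $(\xi,\eta)$.

\medskip\noindent\textbf{Step 3)} List the $n=(4r+1)^d$ cosets. For arbitrary $\xi\le\eta$, let $\zeta_j$ equal $\eta$ on the first $j$ cosets and $\xi$ elsewhere. Apply Step 1 to each pair $(\zeta_{j-1},\zeta_j)$ and compose by Step 2. There are $n$ stages whatever the number of discrepancies, so the range is bounded in terms of $r$ and $d$. In the translation invariant case the construction commutes with $(4r+1)\Z^d$. Since the matchings at a given pair form a convex set, we may average its $n$ translates.

For an unordered pair, put $\widehat\eta(x)=\eta(x)$ if $\xi(x)\le\eta(x)$, and $\widehat\eta(x)=\xi(x)$ otherwise. From the matching at $(\xi,\widehat\eta)$, keep the pairs of modifications for which $\widehat\eta=\eta$ within distance $r$ of the upper support. The inequalities \eqref{marg} still hold, so this extends the coupled rates to $\Omega^2$ and proves (c). If $X$ is finite and the rates are bounded, the coupled system is in Liggett's class, hence Feller.\qed

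\section{Proofs of Theorems \ref{nofeller} and \ref{decide}}\label{proofneg}

In a Markovian coupling, each component is Markov for the joint filtration. We can therefore count its transitions of a kind specified by the current pair: their expected number is the expected time integral of their total rate.

\subsection{Proof of Theorem \ref{nofeller} (i)}
The set of sites consists of disjoint cells $C_{i,j}$ of size $2^i$, for $i\ge0$ and $j\in\{1,2\}$, and of further sites whose values $s$ and $a_{i,j}$ never change. Write $C_{0,j}=\{o_j\}$. All clocks below ring at rate one.
\begin{itemize}
\item If $s=0$, each cell with $a_{i,j}=1$ has a clock which fills a uniformly chosen site of the cell.
\item If $s=1$, clock $(i,j)$ chooses independent uniform sites in $C_{i+1,j}$ and $C_{i,j}$. It fills the first, and also the second if $a_{i,1}=a_{i,2}=1$. One more clock, denoted by $*$, fills $o_1$ and $o_2$.
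\end{itemize}
The rates involving a site have a uniformly bounded sum, and each depends on at most three frozen values. So the system is in Liggett's class.

\emph{Attractiveness.} If two ordered configurations have the same $s$, use the same clocks and choices. Otherwise the lower one has $s=0$ and the upper one has $s=1$. Let $n$ be the first level at which the lower configuration has a zero, say $a_{n,j_0}=0$. If there is none, put $n=\infty$ and $j_0=1$. Assign upper clocks to the cells as follows. The cell $C_{i,j_0}$ with $i<n$ gets clock $(i,j_0)$, the cell $C_{n,j_0}$ needs none, and $C_{0,3-j_0}$ gets $*$. Every other $C_{i,j}$ gets clock $(i-1,j)$. These clocks are distinct, and each fills a uniform site of its cell in the upper configuration. Using the same times and sites for the lower births preserves the order.

\emph{No Feller coupling.} Take any increasing Markovian coupling, $n\ge1$ and $k\in\{1,2\}$. Start with empty cells, with $s=0$ below and $s=1$ above. In both configurations let all $a_{i,j}$ equal $1$, except $a_{n,3-k}=0$. Put $J=\bigcup_{i\le n}C_{i,k}$ and
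\[
F_j=\{\xi_t(o_j)=\eta_t(o_1)=\eta_t(o_2)=1\},\qquad j=1,2.
\]
Let $N$ be the number of times in $[0,t]$ at which $\xi$ fills a site of $J$ that was empty in $\eta$. A site of $C_{i,k}$ is occupied in $\eta_u$ with probability at most $2u2^{-i}$. Therefore
\[
EN\ge\int_0^t\sum_{i=0}^n(1-2u2^{-i})\,du\ge(n+1)t-2t^2 .
\]
At each of these times $\eta$ fills the same site. Among the upper transitions which fill a site of $J$, call \emph{central} those which fill only $o_k$ in $J$ and leave both $o_1,o_2$ occupied. The others arise only from the clocks $(i,k)$ with $i<n$, so their total rate is at most $n$. There is at most one central transition, and if its time is counted by $N$, then $F_k$ occurs. Hence $EN\le nt+P(F_k)$, that is $P(F_k)\ge t-2t^2$.

The upper marginal gives $P(F_1\cup F_2)\le t+t^2$, and the lower one gives $P(F_1\cap F_2)\le t^2$. So $P(F_{3-k})\le4t^2$. At $t=1/10$ we obtain $P(F_1)\ge0.08$ if $k=1$, and $P(F_1)\le0.04$ if $k=2$. The two sequences of initial pairs have the same limit as $n\to\infty$, so the coupling is not Feller.\qed

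\subsection{Systems attached to a graph}

Let $\Sigma$ be a finite set and $\mathbb V=\Z^d\times\{1,2\}$. The \emph{position} of the vertex $(i,j)$ is $i$. A \emph{rule} assigns to each environment $\sigma\in\Sigma^{\Z^d}$ a graph $G_\sigma$ on $\mathbb V$ and a set $D_\sigma\subseteq\mathbb V$, in a way which commutes with translations. We require that adjacent vertices have positions at distance at most one. We also require that $\sigma$ on $B(i,1)$ determines the edges at $(i,j)$ and whether $(i,j)\in D_\sigma$.

In a fixed environment, define two \emph{token processes} on $\{1,2,3\}^{\mathbb V}$. In the upper one, $v$, each edge carries the four transitions which alter the values at both of its ends. The lower one, $u$, has the same transitions, and also the two transitions which alter only $p$, for each $p\in D_\sigma$. All these rates are one. A transition is \emph{based} at the lexicographically smallest position it alters. Let $M=M(d)$ bound the number of transitions based at one position.

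We now code these processes in $\{0,1\}^{\Z^d}$, so that the order becomes the relation $u(p)\ne v(p)$ for all $p$. A position $i$ is represented by a word
\[
000\;111\;(0b_11)(0b_21)\cdots(0b_q1),\qquad q=|\Sigma|+6,
\]
of length $\ell=6+3q$. The first $|\Sigma|$ bits $b_h$ form the indicator of $\{\sigma(i)\}$. In a \emph{lower word}, the last six form the indicators of $\{u(i,1)\}$ and $\{u(i,2)\}$. In an \emph{upper word}, they form the indicators of the complements of $\{v(i,1)\}$ and $\{v(i,2)\}$. A lower word is below an upper word exactly when the letters of $\Sigma$ agree and $u\ne v$ at both vertices. In a concatenation of words, $000$ occurs only in places $1$--$3$ of a word, and $111$ only in places $4$--$6$.

The \emph{block} at $x\in\Z^d$ is $\{x+he_1:0\le h<\ell\}$. Put $x\oplus i=x+(\ell i_1,i_2,\dots,i_d)$, and let $W_k(x)$ be the union of the blocks at $x\oplus i$, $|i|\le k$. Say that $\xi$ (respectively $\eta$) is \emph{coded} on $W_k(x)$ if each of these blocks carries a lower (respectively upper) word. For each $x\in\Z^d$, the lower system has the following transitions.
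\begin{itemize}
\item If $\xi$ is coded on $W_3(x)$, read the block at $x\oplus i$ as position $i$, and perform each lower token transition based at $0$ at rate one. We say that it is based at $x$. It changes only $W_1(x)$.
\item If the block at $x$ has $000$ in places $1$--$3$ and $\xi$ is not coded on $W_5(x)$, empty $W_1(x)$ at rate $M$. We call this a \emph{reset}.
\end{itemize}
The upper system is defined in the same way with upper words and upper token transitions, except that its resets require $111$ in places $4$--$6$ and fill $W_1(x)$. Rates leading to the same configuration are added.

Both systems are translation invariant, have finite range, and can be computed from the rule. If all blocks along a coset $x\oplus\Z^d$ are coded, no reset occurs and the system evolves as its token process.

\begin{lemma}\label{graph}
(1) If, for every $\sigma$, each finite component of $G_\sigma$ has a vertex outside $D_\sigma$, then the upper system is stochastically larger than the lower one.

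(2) If some $G_\sigma$ has a component which is a finite tree contained in $D_\sigma$, then it is not.
\end{lemma}

\begin{proof}
(1) We construct matchings, first for an ordered pair which is fully coded along a coset.

There is an injective map assigning to each $p\in D_\sigma$ an edge $e(p)$ containing $p$. Indeed, take a spanning tree of each component, and orient it towards a vertex outside $D_\sigma$ or towards the end of an infinite ray. Let $e(p)$ be the edge leaving $p$.

At a vertex we have $u\ne v$. A value which moves either \emph{hits}, by going to the value of the other process, or \emph{dodges}, by going to the third value. The two values remain distinct unless one hits while the other stays, or both dodge. So a transition is bad exactly when it contains a hit. On each edge, pair the lower transitions (hit, hit), (hit, dodge), (dodge, hit) respectively with the upper transitions (hit, hit), (dodge, hit), (hit, dodge). Pair the single hit at $p\in D_\sigma$ with the upper (dodge, dodge) on $e(p)$. With all joint rates equal to one, this is a matching.

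Now let $\xi\le\eta$ be arbitrary, and treat each coset $x\oplus\Z^d$ separately. Form a fully coded ordered pair by keeping the blocks where $\xi$ has a lower word and $\eta$ an upper word, and writing a fixed ordered pair of words on the others. Call $x$ \emph{sound} if both $\xi$ and $\eta$ are coded on $W_1(x)$. From the matching above, retain the pairs whose two members are based at sound sites and are available in $\xi$ and $\eta$ respectively. These pairs preserve the order of $(\xi,\eta)$.

Consider a bad lower token transition based at $x$, so that $\xi$ is coded on $W_3(x)$. Suppose first that $\eta$ is coded on $W_5(x)$. Then every $x\oplus i$ with $|i|\le2$ is sound, and the upper token transitions based there are available. Paired transitions share a vertex, so the partner is based at such a site and the pair was retained.

Suppose instead that $\eta$ is not coded on $W_5(x)$. Since $\eta\ge\xi$, it has $111$ in places $4$--$6$ of the block at $x$, so the upper reset at $x$ is active. Its result lies above all lower token transitions based at $x$. Its rate $M$ suffices to pair it with all those which are bad and still unpaired.

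Bad upper token transitions are handled symmetrically, with the lower resets. Resets are never bad. We have a matching, and Theorem \ref{main} applies.

(2) Let the tree have $m$ vertices, and take a fully coded ordered pair with environment $\sigma$. The lower transitions with a hit in the tree form a set $A$ of bad transitions, of total rate $m+3(m-1)$. An upper transition in $A^\uparrow$ must alter a vertex of the tree, so $c(\eta,A^\uparrow)\le4(m-1)$. Thus \eqref{C+} fails.
\end{proof}

\subsection{Proof of Theorem \ref{nofeller} (ii)}
Let $d=1$ and $\Sigma=\{0,1,2\}$, and take the following rule:
\begin{itemize}
\item $(i,j)$ and $(i+1,j)$ are adjacent if $\sigma(i)=0$;
\item $(i,1)$ and $(i,2)$ are adjacent if $\sigma(i-1)\ne0$;
\item $(i,j)\in D_\sigma$ if and only if $\sigma(i)\in\{0,j\}$.
\end{itemize}
A finite component consists of both rows over an interval whose right end $i$ has $\sigma(i)\ne0$. It contains the vertex $(i,3-\sigma(i))\notin D_\sigma$. By Lemma \ref{graph} the two systems are ordered.

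Take any increasing Markovian coupling. Start it from the coded pair with $u\equiv1$, $v\equiv2$, $\sigma(-1)=1$, $\sigma(n)=k\in\{1,2\}$ for some $n\ge1$, and $\sigma=0$ elsewhere. A \emph{lower hit} at $p$ is a time $t$ with $u_t(p)=v_{t-}(p)$. The order forces $v$ to make, at that time, a transition on an edge containing $p$.

Let $e$ be the edge joining $(0,1)$ and $(0,2)$. Let $N_j$ be the number of times in $[0,1]$ with both a lower hit at $(0,j)$ and an upper transition on $e$. The set $J=\{0,\dots,n\}\times\{k\}$ lies in $D_\sigma$, contains $n$ edges, and has $e$ as its only boundary edge. Times with a lower hit in $J$ therefore occur at rate $(n+1)+3n+2$. Upper transitions on the edges inside $J$ occur at rate $4n$. Hence $EN_k\ge3$.

Upper transitions on $e$ occur at rate $4$, and simultaneous lower hits at both ends of $e$ at rate $1$. So $EN_1+EN_2\le5$, and
\begin{equation}\label{gap}
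EN_1\ge3\ \text{ if }k=1,\qquad EN_1\le2\ \text{ if }k=2 .
\end{equation}

Suppose that the coupling is Feller. Divide $(0,1]$ into $m$ equal intervals. Let $N^{(m)}$ count those intervals $(s,s']$ for which $u_{s'}(0,1)=v_s(0,1)$ and $v_{s'}(0,j)\ne v_s(0,j)$ for both $j$. By the Feller property, $EN^{(m)}$ is continuous in the initial pair.

Let $\kappa$ be the number of times in one interval at which $u$ or $v$ changes at position $0$. These times have intensity bounded by a constant $C$, so $E[\kappa(\kappa-1)]\le C^2/m^2$. The contributions of the interval to $N_1$ and $N^{(m)}$ agree if $\kappa\le1$, and otherwise differ by at most $\kappa\le\kappa(\kappa-1)$. Hence $|EN_1-EN^{(m)}|\le C^2/m$, and $EN_1$ is continuous on the ordered pairs coded along our coset. This contradicts \eqref{gap}, since the two sequences of initial pairs have the same limit as $n\to\infty$.\qed

\subsection{Proof of Theorem \ref{decide}}
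Attractiveness is decided by the finitely many inequalities of Theorem \ref{local} (b).

\medskip\noindent\emph{Dimension one.} Describe an ordered pair and a finite set $A$ by a sequence over a finite alphabet. At $x$, record $\xi(x)$, $\eta(x)$ and the list of the modifications in $A$ whose leftmost site is $x$. Only supports of diameter at most the range are needed, and listed modifications which are not bad transitions are ignored.

An upper transition can lie above a bad transition only if their supports meet, and whether it does can be read on these supports. Hence $c(\eta,A^\uparrow)-\wt c(\xi,A)$ is a sum of computable weights over all windows of a fixed length, and windows with only empty lists have weight zero. The possible windows form a finite directed graph under the shift. Condition \eqref{C+} fails exactly when some walk between two windows with only empty lists has negative total weight. The Bellman--Ford algorithm decides this. Condition \eqref{C-} is symmetric.

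\medskip\noindent\emph{Dimension two.} Let $\Gamma$ be a finite alphabet and $\Theta$ a set of $2\times2$ arrays over $\Sigma=\Gamma\cup\{\#\}$. A nonempty rectangular array over $\Gamma$ is \emph{accepted} if, once it is framed by the symbol $\#$, all its $2\times2$ subarrays belong to $\Theta$. It is undecidable whether an accepted array exists; this is the emptiness problem for local picture languages \cite{GR}. Call the elements of $\Gamma$ \emph{letters}. We may assume that in each element of $\Theta$ the letters fill a nonempty rectangle, since no other element can be used.

We define a rule on the layer $\Z^2\times\{1\}$. The vertices of the other layer are isolated and outside $D_\sigma$. Join any two vertically adjacent letters. Join two horizontally adjacent letters if both have $\#$ immediately below. Put a vertex in $D_\sigma$ if it carries a letter and the four $2\times2$ subarrays containing it belong to $\Theta$.

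An accepted array, completed by $\#$ everywhere else, gives a component which is a comb contained in $D_\sigma$. By Lemma \ref{graph} (2), the systems are then not ordered.

Conversely, let $J\subseteq D_\sigma$ be a finite component. No $2\times2$ subarray meeting $J$ has exactly three letters, or exactly two letters on a diagonal. Going down from a vertex of $J$, we reach a letter with $\#$ below it. The maximal horizontal run of letters through it has $\#$ all along its lower side, so it lies in $J$. So do the maximal vertical runs standing on it. Adjacent vertical runs have equal heights, since otherwise three letters would occur in a subarray. They therefore form a rectangle. The same exclusion, applied upwards from the bottom row, forces $\#$ along its vertical sides. The exclusion of diagonals forces $\#$ at the corners of its frame. This rectangle is accepted.

Thus, if no array is accepted, Lemma \ref{graph} (1) shows that the systems are ordered. They are ordered if and only if no array is accepted, which proves undecidability for $d=2$. For $d>2$, apply the same rule in each plane parallel to the first two axes.\qed

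\end{document}
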